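\documentclass[reqno,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{The Chern-Gauss-Bonnet formula for singular conformal metrics on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\triangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dB}{\partial B}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

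\begin{document}
\maketitle

\begin{abstract}
\noindent
Buzano and Nguyen proved a Chern-Gauss-Bonnet formula with isoperimetric correction terms for conformal metrics on a finitely punctured sphere. We prove it on every closed manifold of even dimension $n\geq4$, with no conformal flatness anywhere. Only the negative part of the $Q$-curvature is assumed to be integrable, and at isolated singularities the sign condition on the scalar curvature is replaced by a sharp integral bound. We also treat singular sets of small positive Hausdorff dimension, and obtain a Huber-type finiteness theorem in dimensions $n\geq6$. Examples show that a restriction on the size of the singular set is needed.
\end{abstract}

\section{Introduction}

The total Gauss curvature of a closed surface is $2\pi$ times its Euler characteristic. The corresponding theory for open surfaces, due to Cohn-Vossen, Huber and Finn \cite{CV,Hu,Fi}, asks very little of the metric. If a surface is complete and the negative part of its curvature is integrable, then its curvature is integrable, it is conformal to a closed surface with finitely many punctures, and the defect in the Gauss-Bonnet formula is a sum of isoperimetric ratios. This article is concerned with the analogous statements in higher dimensions.

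Throughout, $(M,g_0)$ is a closed connected Riemannian manifold of even dimension $n\geq4$. Balls, distances, derivatives and integrals refer to $g_0$ unless another metric is indicated. Let $P$ be the critical GJMS operator of $g_0$ and let $Q_g$ denote Branson's $Q$-curvature \cite{GJMS,Br,GZ}. The operator $P$ is formally self-adjoint, annihilates constants, and agrees with $(-\Lap)^{n/2}$ up to terms of lower order. For $g=e^{2w}g_0$ one has
\begin{equation}\label{eq.Q}
Pw+2Q_{g_0}=2Q_g\,e^{nw}.
\end{equation}
By a theorem of Alexakis \cite{Al}, $Q_g$ is the sum of a multiple of the Pfaffian, a local conformal invariant and a divergence. Chern's formula therefore takes the form
\begin{equation}\label{eq.CGB}
\chi(M)=\frac1{\gamma_n}\int_M\big(Q_{g_0}+\WW_{g_0}\big)\,dV_{g_0},\qquad \gamma_n=2^{n-2}(\tfrac{n-2}2)!\,\pi^{n/2},
\end{equation}
where $\WW_g$ is a curvature quantity, fixed from now on, such that $\WW_g\,dV_g$ is pointwise conformally invariant. It vanishes for locally conformally flat metrics, and for $n=4$ it is $\frac18\abs{\mathrm{Weyl}_g}^2$.

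Let $\Lambda\subset M$ be closed and let $g=e^{2w}g_0$ be a smooth metric on $M\setminus\Lambda$. We call $p\in\Lambda$ an \emph{end} if every curve in $M\setminus\Lambda$ converging to $p$ has infinite $g$-length, or if every neighbourhood of $p$ has infinite $g$-volume. The set of ends is denoted by $\EE$, and the other points of $\Lambda$ are called \emph{singular points}. With $\sigma_n=\abs{\Sph^{n-1}}$ and $r_0>0$ sufficiently small, the correction terms at an end $p$ and at a singular point $q$ are
\begin{equation}\label{eq.numu}
\nu_p:=\lim_{r\to0}\frac{\vol_g(\dB_r(p))^{n/(n-1)}}{n\,\sigma_n^{1/(n-1)}\,\vol_g(B_{r_0}(p)\setminus B_r(p))},\qquad
\mu_q:=\lim_{r\to0}\frac{\vol_g(\dB_r(q))^{n/(n-1)}}{n\,\sigma_n^{1/(n-1)}\,\vol_g(B_r(q))}-1.
\end{equation}
Our starting point is the following result, in which $\R_g$ is the scalar curvature.

\begin{thm}[Buzano-Nguyen \cite{BN2}, Theorems 1.3 and 1.5]\label{thm.BN}
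Let $(M,g_0)$ be the round sphere and let $\Lambda$ consist of finitely many complete ends $p_i$ and finitely many points $q_j$ of finite volume. If $\int\abs{Q_g}\,dV_g<\infty$ and $\R_g\geq0$ near $\Lambda$, then
\begin{equation*}
\chi\big(\Sph^n\setminus\{p_1,\ldots,p_k\}\big)-\frac1{\gamma_n}\int Q_g\,dV_g=\sum_i\nu_{p_i}-\sum_j\mu_{q_j}.
\end{equation*}
\end{thm}

We replace the sphere by an arbitrary $(M,g_0)$, and the two curvature assumptions by
\begin{equation}\label{eq.HQ}
\int_{M\setminus\Lambda}Q_g^-\,dV_g<\infty
\end{equation}
and
\begin{equation}\label{eq.HR}
\sup_{x\in M,\;r>0}\;r^{2-n}\int_{B_r(x)\setminus\Lambda}\R_g^-\,e^{2w}\,dV_{g_0}<\infty,
\end{equation}
where $f^\pm=\max\{\pm f,0\}$. Condition \eqref{eq.HR} holds if $\R_g\geq0$ near $\Lambda$. By H\"older's inequality, it also holds if $\int(\R_g^-)^{n/2}\,dV_g<\infty$.

\begin{thm}\label{thm.finite}
Let $\Lambda\subset M$ be finite and let $g=e^{2w}g_0$ satisfy \eqref{eq.HQ} and \eqref{eq.HR}. Then $Q_g$ is integrable, the limits \eqref{eq.numu} exist, and
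\begin{equation*}
\chi(M\setminus\EE)-\frac1{\gamma_n}\int_{M\setminus\Lambda}\big(Q_g+\WW_g\big)\,dV_g=\sum_{p\in\EE}\nu_p-\sum_{q\in\Lambda\setminus\EE}\mu_q.
\end{equation*}
\end{thm}

At an end of finite volume we will find $\nu_p=0$ and $\mu_p=-1$, so such a point may be counted in either sum. Thus Theorem \ref{thm.finite} contains Theorem \ref{thm.BN}.

The proof studies the distribution
\begin{equation}\label{eq.tau}
\tau:=\frac1{2\gamma_n}\big(Pw+2Q_{g_0}\big)
\end{equation}
on the whole of $M$. We call $g$ \emph{normal} if $w\in L^1(M)$ and $\tau$ is a finite signed measure. This extends the normal metrics of \cite{Fi,CQY1} and the generalised normal metrics of \cite{BN1,BN2}.

\begin{rem}
The assumptions of Theorem \ref{thm.finite} are sharp in the following sense: for finite $\Lambda$, the metric $g$ is normal if and only if \eqref{eq.HQ} and \eqref{eq.HR} hold. See Proposition \ref{prop.iff}.
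\end{rem}

Our main result allows $\Lambda$ to be infinite, and even to have positive Hausdorff dimension. Set
\begin{equation*}
s_4:=2,\qquad s_n:=\tfrac1{100}\quad\text{for }n\geq6.
\end{equation*}

\begin{thm}\label{thm.main}
Let $\Lambda\subset M$ be closed with $\HH^{s_n}(\Lambda)=0$ and let $g=e^{2w}g_0$ satisfy \eqref{eq.HQ} and \eqref{eq.HR}. Assume that $\R_ge^{2w}$ is bounded below on $U\setminus\Lambda$, where $U$ is an open set containing the non-isolated points of $\Lambda$. Then $g$ is normal, $Q_g$ is integrable, and $\EE$ is finite. The limits \eqref{eq.numu} exist, $\mu_q\leq0$ for all singular points $q\in U$, $\sum_q\abs{\mu_q}<\infty$, and
\begin{equation}\label{eq.main}
\chi(M\setminus\EE)-\frac1{\gamma_n}\int_{M\setminus\Lambda}\big(Q_g+\WW_g\big)\,dV_g=\sum_{p\in\EE}\nu_p-\sum_{q\in\Lambda\setminus\EE}\mu_q+\tau_c(\Lambda).
\end{equation}
Here $\tau_c$ is the non-atomic part of $\tau$. We have $\tau_c(\Lambda)\geq0$, with equality if $\Lambda$ is countable.
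\end{thm}

Theorem \ref{thm.finite} is the case $U=\emptyset$. If $\R_g\geq0$ near $\Lambda$, all three terms on the right of \eqref{eq.main} are non-negative, so the Cohn-Vossen inequality survives in the presence of singular points. If $g$ is complete, every point of $\Lambda$ is an end, and we obtain an analogue of Huber's theorem.

\begin{cor}\label{cor.Huber}
Let $\Lambda\subset M$ be closed with $\HH^{s_n}(\Lambda)=0$. If $M\setminus\Lambda$ carries a complete conformal metric $g$ with $\R_g\geq0$ near $\Lambda$ and $\int Q_g^-\,dV_g<\infty$, then $\Lambda$ is finite and
\begin{equation*}
\chi(M\setminus\Lambda)-\frac1{\gamma_n}\int_{M\setminus\Lambda}\big(Q_g+\WW_g\big)\,dV_g=\sum_{p\in\Lambda}\nu_p.
\end{equation*}
\end{cor}

One might expect the exponent $2$ to be admissible in Theorem \ref{thm.main} in every dimension. It is not.

\begin{thm}\label{thm.ex}
Let $n\geq6$ be even.
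\begin{itemize}
\item[i)] For every $s>1$ there are a closed set $\Lambda\subset\Sph^n$ with $\HH^s(\Lambda)=0$ and a conformal metric on $\Sph^n\setminus\Lambda$ with $Q_g\equiv0$ and $\R_g>0$ that has infinitely many singular points with the same value $\mu_q<0$.
\item[ii)] The complement of a round $\Sph^2\subset\Sph^n$ carries a complete conformal metric with $Q_g\equiv0$ and $\R_g\geq0$.
\end{itemize}
\end{thm}

Hence, for $n\geq6$, the supremum of the exponents for which Theorem \ref{thm.main} holds lies in $[\frac1{100},1]$. We do not determine its value. Part ii) uses a classical product metric, see \cite{SY}, and shows that Corollary \ref{cor.Huber} also needs a size condition.

We now compare these results with earlier work. The isoperimetric formula for $Q$-curvature goes back to Chang, Qing and Yang \cite{CQY1,CQY2} in dimension four. In higher dimensions, Fang \cite{Fa} proved the inequality for locally conformally flat manifolds, and Ndiaye and Xiao \cite{NX} proved the formula on $\RR^n$. Buzano and Nguyen added singular points, first on four-manifolds that are conformally flat near $\Lambda$ \cite{BN1}, and then in Theorem \ref{thm.BN}. In \cite{BN2} they ask whether their four-dimensional theorem extends to all even dimensions. A conformally flat simple end can be closed up by an inversion, so Theorem \ref{thm.finite} answers this question.

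For smooth metrics on $\RR^n$, the assumptions have since been relaxed. Wang and Wang \cite{WW} allow $\R_g^-\in L^{n/2}$ when $Q_g$ is integrable. Li \cite{Li} characterises normality, again for integrable $Q_g$, by a lower bound on spherical means of $\R_ge^{2w}$, and \eqref{eq.HR} is a condition of the same kind. Li, Wei and Xu \cite{LWX} require only \eqref{eq.HQ} when $\R_g\geq0$ near infinity. On general backgrounds, Fang and Ma \cite{FM} and Jevnikar, Sire and Yang \cite{JSY} have a Chern-Gauss-Bonnet formula for metrics that are assumed from the outset to have finitely many singularities of conical form. Closest to Corollary \ref{cor.Huber} is the theorem of Ma and Qing \cite[Theorem 1.5]{MQ}, which gives the finiteness of $\Lambda$ for $n=4$ on any background and with no size condition. The finiteness statement of the corollary is therefore new only for $n\geq6$. To our knowledge, Theorems \ref{thm.finite} and \ref{thm.main} are new in every dimension.

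The difficulty for $n\geq6$ is the following. The scalar curvature gives a sign to $-\Lap w$, and the $Q$-curvature gives a sign to $(-\Lap)^{n/2-1}(-\Lap w)$ away from $\Lambda$. For $n=4$, the maximum principle carries the second inequality across $\Lambda$. For $n\geq6$ there is no maximum principle, and we replace it by a multi-scale construction of test functions.

The article is organised as follows. Section \ref{sect.est} derives scale-invariant estimates for $\tau$ from the scalar curvature equation. These take the place of the symmetrisation arguments in \cite{CQY1,BN2}, which need a flat background. Section \ref{sect.pos} contains the construction of test functions, and Section \ref{sect.removal} uses it to show that $g$ is normal. In Section \ref{sect.normal} we identify the atoms of $\tau$ with isoperimetric ratios and prove Theorem \ref{thm.main}. Theorem \ref{thm.ex} is proved in Section \ref{sect.ex}.

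\section{Scale-Invariant Integral Estimates}\label{sect.est}

In this section we assume only that $\HH^{n-2}(\Lambda)=0$ and that \eqref{eq.HR} holds. Note that $s_n\leq n-2$.

\begin{lemma}\label{lemma.Morrey}
We have $w\in W^{1,2}(M)$. The pointwise Laplacian $\Lap w$ is integrable and equals the distributional Laplacian of $w$ on $M$. For all $x\in M$ and $r>0$,
\begin{equation}\label{eq.Morrey}
\int_{B_r(x)}\big(\abs{\nabla w}^2+\abs{\Lap w}\big)\leq Cr^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
On $M\setminus\Lambda$, the scalar curvature equation reads
\begin{equation}\label{eq.scal}
(n-1)(n-2)\abs{\nabla w}^2+\R_g^+e^{2w}=\R_{g_0}+\R_g^-e^{2w}-2(n-1)\Lap w.
\end{equation}
Let $\xi$ be Lipschitz with compact support in $M\setminus\Lambda$. Multiplying by $\xi^2$, integrating by parts and using Young's inequality, we find
\begin{equation}\label{eq.Cacc}
\int\xi^2\big(\abs{\nabla w}^2+\R_g^+e^{2w}\big)\leq C\int\abs{\nabla\xi}^2+C\int\xi^2\big(1+\R_g^-e^{2w}\big).
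\end{equation}
Cover $\Lambda$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in\Lambda$ and $\sum r_i^{n-2}<1/j$, and put $\eta_j=\min_i\min\{1,(d(\cdot,x_i)/r_i-1)^+\}$. Then $\eta_j$ vanishes near $\Lambda$, $\eta_j\to1$ on $M\setminus\Lambda$, and $\int\abs{\nabla\eta_j}^2\to0$. Apply \eqref{eq.Cacc} to $\xi=\eta\eta_j$, where $\eta$ is a standard cut-off function for $B_r(x)\subset B_{2r}(x)$. Fatou's lemma and \eqref{eq.HR} bound the integral of $\abs{\nabla w}^2+\R_g^+e^{2w}$ over $B_r(x)$ by $Cr^{n-2}$. Together with \eqref{eq.scal}, this gives \eqref{eq.Morrey}.

The truncation $w_k=\max\{-k,\min\{w,k\}\}$ is the $W^{1,2}$-limit of $\eta_jw_k$, and $\abs{\nabla w_k}\leq\abs{\nabla w}$. The $w_k$ are uniformly bounded on a fixed small ball away from $\Lambda$. By the Poincar\'e inequality they are bounded in $W^{1,2}(M)$, so $w\in W^{1,2}(M)$. Finally, for $\varphi\in C^\infty(M)$, we let $j\to\infty$ in $\int\langle\nabla w,\nabla(\varphi\eta_j)\rangle=-\int\varphi\eta_j\Lap w$. This identifies the distributional Laplacian.
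\end{proof}

In particular, $\tau$ is well defined. By \eqref{eq.Morrey} we have $\int_{B_r(x)}\abs{\nabla w}\leq Cr^{n-1}$, and summation over dyadic annuli gives
\begin{equation}\label{eq.weighted}
\int_M\frac{\abs{\nabla w}}{(r+d(\cdot,y))^{n}}+\int_M\frac{\abs{\Lap w}}{(r+d(\cdot,y))^{n-1}}\leq\frac Cr.
\end{equation}

We fix an isometric embedding $M\subset\RR^N$. The chordal distance $\abs{x-y}$ is comparable to $d(x,y)$, and its square is smooth. For $0<r\leq1$, we define
\begin{equation*}
b_{y,r}(x):=\frac{r^2}{r^2+\abs{x-y}^2},\qquad
\norm{\psi}_{y,r}:=\max_{0\leq j\leq n}\;\sup_{x\in M}\frac{(r+\abs{x-y})^{1+j}}{r}\,\abs{\nabla^j\psi(x)}.
\end{equation*}
Then $\sup\abs\psi\leq\norm\psi_{y,r}$. Moreover,
\begin{equation}\label{eq.bder}
\abs{\nabla^jb_{y,r}(x)}\leq Cr^2(r+\abs{x-y})^{-2-j},\qquad 0\leq j\leq n,
\end{equation}
so that $\norm{b_{y,r}}_{y,r}\leq C$.

\begin{prop}\label{prop.est}
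The distribution $\tau$ has the following properties.
\begin{itemize}
\item[i)] $\abs{\tau(\psi)}\leq C\norm\psi_{y,r}$ for all $\psi\in C^\infty(M)$, $y\in M$ and $0<r\leq1$.
\item[ii)] Let $U$ be open, let $K\subset U$ be compact, and suppose that $\R_ge^{2w}$ is bounded below on $U\setminus\Lambda$. Then $\tau(b_{y,r})\geq-Cr$ for all $y\in K$ and $0<r\leq1$.
\end{itemize}
\end{prop}

\begin{proof}
i) A differential operator $L$ of order $k$ with $L1=0$ can be written as $B\circ d$, with $B$ of order $k-1$. Hence
\begin{equation}\label{eq.L}
\abs{(Lw)(\psi)}=\Big\lvert\int\langle dw,B^*\psi\rangle\Big\rvert\leq C\int\abs{\nabla w}\sum_{j\leq k-1}\abs{\nabla^j\psi}.
\end{equation}
We take $L=P$ and use \eqref{eq.weighted}. The term involving $Q_{g_0}$ is at most $C\sup\abs\psi$.

ii) Write $b=b_{y,r}$ and $d=d(\cdot,y)$. We have $\int b\leq Cr^2$. Applying \eqref{eq.L} to $L=P-(-\Lap)^{n/2}$, and using \eqref{eq.bder} and \eqref{eq.weighted}, we obtain
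\begin{equation}\label{eq.taub}
2\gamma_n\tau(b)=\int(-\Lap w)\,(-\Lap)^{n/2-1}b+O(r).
\end{equation}
On Euclidean $\RR^n$, the function $\tilde b(\xi)=r^2/(r^2+\abs\xi^2)$ is the standard bubble for the operator of order $n-2$. It satisfies
\begin{equation*}
(-\Lap_{\RR^n})^{n/2-1}\tilde b=c_n\,r^n(r^2+\abs\xi^2)^{1-n},\qquad c_n=2^{n-2}(n-2)!.
\end{equation*}
In normal coordinates $\xi$ at $y$, the function $\abs\xi^2-\abs{x-y}^2$ is smooth and of size $O(\abs\xi^3)$. The $j$-th derivatives of $b-\tilde b=r^{-2}(\abs\xi^2-\abs{x-y}^2)\,b\,\tilde b$ are therefore $O(r^2(r+d)^{-1-j})$. Also, the top order coefficients of $(-\Lap)^{n/2-1}$ differ from the Euclidean ones by $O(\abs\xi)$. It follows that
\begin{equation*}
(-\Lap)^{n/2-1}b=c_n\,r^n(r^2+d^2)^{1-n}+O\big(r^2(r+d)^{1-n}\big).
\end{equation*}
This remains true outside the coordinate ball, where all terms are $O(r^2)$. By \eqref{eq.weighted}, the error contributes $O(r)$ to \eqref{eq.taub}. The main term is positive, has integral $O(r^2)$, and is $O(r^n)$ on $M\setminus U$. Since $-\Lap w\geq-C$ almost everywhere on $U$ by \eqref{eq.scal}, it contributes at least $-Cr^2$.
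\end{proof}

\section{A Positivity Criterion}\label{sect.pos}

The goal of this section is to show that the two estimates of Proposition \ref{prop.est} carry positivity across small sets.

\begin{prop}\label{prop.pos}
Let $K\subset M$ be compact with $\HH^{1/100}(K)=0$. Let $S$ be a distribution on $M$ such that, for some constant $C$ and all $y\in K$, $0<r\leq1$ and $\psi\in C^\infty(M)$,
\begin{itemize}
\item[(a)] $S(\psi)\geq0$ if $\psi\geq0$ and $\psi$ vanishes near $K$,
\item[(b)] $\abs{S(\psi)}\leq C\norm\psi_{y,r}$,
\item[(c)] $S(b_{y,r})\geq-Cr$.
\end{itemize}
Then $S$ is a non-negative measure on $M$.
\end{prop}

The idea is to approximate the constant $1$ on $K$ by positive combinations of the functions $b_{y,r}$ that stay below $1$ everywhere. Each step removes a fixed fraction of what is left, on a scale much finer than that of the previous step. The bound \eqref{eq.kappa} below plays the role of the weak maximum principle for Riesz potentials \cite{La}. We fix
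\begin{equation*}
A:=250,\qquad\theta:=0.94.
\end{equation*}

\begin{lemma}\label{lemma.approx}
Let $X=\{x_1,\ldots,x_I\}\subset\RR^N$ and let $m_i>0$ satisfy $\sum m_i\leq1$. There are radii $\rho_{k,i}\in(0,1]$ and numbers $a_{k,i}\geq0$, for $k\geq0$, such that
\begin{equation*}
u_k:=\sum_ia_{k,i}\,b_{x_i,\rho_{k,i}}\qquad\text{and}\qquad f_k:=1-\sum_{j<k}u_j
\end{equation*}
have the following properties.
\begin{itemize}
\item[i)] $f_k\geq\frac14\theta^k$ and $0\leq u_k\leq\frac34\theta^k$ on $\RR^N$, and $f_k\leq\theta^k$ on $X$.
\item[ii)] $a_{k,i}\,\rho_{k,i}\leq(\theta/A)^km_i$.
\item[iii)] If $0<r\leq m_iA^{-k}$, then $\abs{D^jf_k(x)}\leq C\theta^kr^{-j}$ for $\abs{x-x_i}\leq2r$ and $0\leq j\leq n$, where $C=C(n,N)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\RR^N$, define
\begin{equation*}
\rho_k(x):=\inf\Big\{\rho>0\;:\;\sum_i\frac{m_i^2}{(\rho+\abs{x-x_i})^2}\leq A^{2k}\Big\},\qquad\rho_{k,i}:=\rho_k(x_i).
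\end{equation*}
If $\rho$ is admissible for $x$, then $\rho+\abs{x-z}$ is admissible for $z$. Thus $\rho_k$ is $1$-Lipschitz. Clearly $m_iA^{-k}\leq\rho_{k,i}\leq A^{-k}$. We set
\begin{equation*}
F_{k,i}(x):=\rho_k(x)+\abs{x-x_i},\qquad E_{k,i}(x):=\big(\rho_{k,i}^2+\abs{x-x_i}^2\big)^{1/2}.
\end{equation*}
The definition of $\rho_k$ gives
\begin{equation}\label{eq.F}
\sum_im_i^2F_{k,i}^{-2}\leq A^{2k}\quad\text{on }\RR^N,\qquad\text{with equality on }X,
\end{equation}
and the Lipschitz property gives
\begin{equation}\label{eq.EF}
\tfrac15F_{k,i}^2\leq E_{k,i}^2\leq2F_{k,i}^2,\qquad\rho_k\leq\sqrt2\,E_{k,i}.
\end{equation}
Therefore the functions $\Gamma_{k,i}:=A^{-2k}m_i^2E_{k,i}^{-2}$ and $\kappa_k:=\sum_i\Gamma_{k,i}$ satisfy
\begin{equation}\label{eq.kappa}
\kappa_k\leq5\quad\text{on }\RR^N,\qquad\kappa_k\geq\tfrac12\quad\text{on }X.
\end{equation}
Starting from $f_0=1$, we define recursively
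\begin{equation*}
u_k:=\frac15\sum_i\big(f_k(x_i)-\tfrac14\theta^k\big)\Gamma_{k,i},\qquad f_{k+1}:=f_k-u_k.
\end{equation*}
This has the required form, with $a_{k,i}=\frac15(f_k(x_i)-\frac14\theta^k)A^{-2k}m_i^2\rho_{k,i}^{-2}$.

i) The two bounds on $f_k$ imply $a_{k,i}\geq0$ and, by \eqref{eq.kappa}, $0\leq u_k\leq\frac34\theta^k$. They hold for $k=0$. Suppose that they hold up to index $k$. We first show that, for $j<k$ and $x\neq z$,
\begin{equation}\label{eq.osc}
\abs{u_j(x)-u_j(z)}\leq3\theta^j\frac{\abs{x-z}}{\rho_j(x)+\abs{x-z}}.
\end{equation}
If $\abs{x-z}\geq\frac13\rho_j(x)$, this follows from $0\leq u_j\leq\frac34\theta^j$. Otherwise, put $t=\sqrt2\abs{x-z}/\rho_j(x)<\frac12$. As $E_{j,i}$ is $1$-Lipschitz, \eqref{eq.EF} gives $\abs{E_{j,i}(z)-E_{j,i}(x)}\leq tE_{j,i}(x)$. Hence $(1+t)^{-2}u_j(x)\leq u_j(z)\leq(1-t)^{-2}u_j(x)$, and so $\abs{u_j(x)-u_j(z)}\leq2t\cdot\frac34\theta^j$. This implies \eqref{eq.osc}, because $2\sqrt2<3$ and $\rho_j(x)+\abs{x-z}\leq\frac43\rho_j(x)$.

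Now rewrite the recursion as
\begin{equation}\label{eq.rec}
f_{k+1}-\tfrac14\theta^k=\big(1-\tfrac15\kappa_k\big)\big(f_k-\tfrac14\theta^k\big)+e_k,\qquad e_k(x):=\frac15\sum_i\big(f_k(x)-f_k(x_i)\big)\Gamma_{k,i}(x).
\end{equation}
We use \eqref{eq.osc} with $z=x_i$, then \eqref{eq.EF} and $\abs{x-x_i}\leq F_{k,i}(x)$, and finally the Cauchy-Schwarz inequality with \eqref{eq.F}. This gives
\begin{equation*}
\abs{e_k}\leq3\sum_{j<k}\theta^jA^{-2k}\sum_i\frac{m_i^2}{F_{j,i}F_{k,i}}\leq3\sum_{j<k}\theta^jA^{j-k}\leq\frac{3\theta^k}{A\theta-1}<0.015\,\theta^k.
\end{equation*}
By \eqref{eq.rec} and \eqref{eq.kappa}, we conclude that $f_{k+1}\geq(0.25-0.015)\theta^k=\frac14\theta^{k+1}$ on $\RR^N$, and that
\begin{equation*}
f_{k+1}\leq(0.25+0.9\cdot0.75+0.015)\,\theta^k=\theta^{k+1}\qquad\text{on }X.
\end{equation*}
This closes the induction.

ii) This follows from the formula for $a_{k,i}$ and from $\rho_{k,i}\geq m_iA^{-k}$.

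iii) For $l<k$ and $\abs{x-x_i}\leq2r$, we have $\rho_l(x)\geq m_iA^{-l}-2r\geq\frac12A^{k-l}r$. Since $\abs{D^jE_{l,i'}^{-2}}\leq CE_{l,i'}^{-2-j}$ for every $i'$, \eqref{eq.EF} yields
\begin{equation*}
\abs{D^ju_l(x)}\leq Cu_l(x)\rho_l(x)^{-j}\leq C\theta^lA^{l-k}r^{-j},\qquad1\leq j\leq n.
\end{equation*}
As $A\theta>1$, summation over $l<k$ proves the estimate for $j\geq1$. The case $j=0$ follows from the case $j=1$ and $0\leq f_k(x_i)\leq\theta^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.pos}]
Let $\varphi\geq0$ be smooth. Then $\norm{\varphi\psi}_{y,r}\leq C\norm\psi_{y,r}$, and $\norm{(\varphi-\varphi(y))b_{y,r}}_{y,r}\leq Cr$ by \eqref{eq.bder}. Hence $\varphi S$ again satisfies (a)--(c), and it suffices to prove $S(1)\geq0$. We may assume $K\neq\emptyset$.

Put $s=\frac1{100}$ and $\beta=\log(1/\theta)/\log A$. As $\beta>0.06/5.6$, the number $\eps:=\beta(1-s)-s$ is positive. Let $0<\delta<1$. All constants below are independent of $\delta$. By the Vitali covering lemma, $K$ is covered by finitely many open balls of $\RR^N$, with centres $x_i\in K$ and radii $r_1\geq r_2\geq\ldots$, such that $\sum r_i^s\leq\delta$ and the concentric balls of radii $r_i/3$ are disjoint. For any $x$ and $t$, the number of indices with $t\leq r_i<2t$ and $\abs{x-x_i}\leq4r_i$ is then bounded. Consequently,
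\begin{equation}\label{eq.overlap}
\sum_{i\,:\,\abs{x-x_i}\leq4r_i}r_i^\eps\leq C,\qquad\sum_{i\,:\,\abs{x-x_i}\leq4r_i,\;r_i\geq t}r_i^{-1}\leq\frac Ct.
\end{equation}
Let $\psi_i$ be a standard cut-off function that equals $1$ for $\abs{x-x_i}\leq r_i$ and $0$ for $\abs{x-x_i}\geq2r_i$. Following Harvey and Polking \cite{HP}, we set $\zeta_i=\psi_i\prod_{l<i}(1-\psi_l)$. Then $\zeta_i\geq0$, and $Z:=\sum\zeta_i=1-\prod(1-\psi_i)$ is at most $1$ and equals $1$ near $K$. The Leibniz rule and \eqref{eq.overlap} give $\abs{\nabla^j\zeta_i}\leq Cr_i^{-j}$.

We apply Lemma \ref{lemma.approx} with $m_i=r_i^s$. Let $k_i\geq0$ be the largest integer with $r_i\leq m_iA^{-k_i}$. Then
\begin{equation}\label{eq.ki}
A^{-k_i}\leq Ar_i^{1-s},\qquad\theta^{k_i}=A^{-\beta k_i}\leq Cr_i^{s+\eps}.
\end{equation}
Put $k_*=\max k_i$ and $Z_k=\sum_{i:k_i\leq k}\zeta_i$. Since $f_{k_i}=f_{k_*}+\sum_{k_i\leq k<k_*}u_k$, we have
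\begin{equation}\label{eq.decomp}
1=(1-Z)f_{k_*}+\sum_i\zeta_if_{k_i}+\sum_{k<k_*}(1-Z_k)u_k.
\end{equation}
By (a), $S$ is non-negative on the first term. By Lemma \ref{lemma.approx} iii) and \eqref{eq.ki}, $\norm{\zeta_if_{k_i}}_{x_i,r_i}\leq C\theta^{k_i}\leq Cr_i^s$. So, by (b), the second term contributes at least $-C\delta$. For the third term we need the following estimate.

\begin{claim}\label{claim.comm}
Let $b=b_{y,\rho}$ with $y\in K$ and $0<\rho\leq1$, and put $T_i(b):=\abs{S(\zeta_ib)-\zeta_i(y)S(b)}$. Then $T_i(b)\leq Cb(x_i)$ if $\abs{y-x_i}>4r_i$, and $T_i(b)\leq C\rho/r_i$ if $\abs{y-x_i}\leq4r_i$.
\end{claim}

\begin{proof}
In the first case, $\zeta_i(y)=0$. On the support of $\zeta_i$ we have $\abs{x-y}\geq\frac12\abs{x_i-y}\geq2r_i$, so $\norm{\zeta_ib}_{x_i,r_i}\leq Cb(x_i)$ by \eqref{eq.bder}. In the second case, if $\rho\geq r_i$, we use $\norm{\zeta_ib}_{x_i,r_i}+\norm b_{y,\rho}\leq C$. If $\rho<r_i$, then $\rho+\abs{x-y}\leq7r_i$ on the support of $\zeta_i$. Hence
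\begin{equation*}
\abs{\nabla^j(\zeta_i-\zeta_i(y))}\leq Cr_i^{-1}(\rho+\abs{x-y})^{1-j}\quad\text{on }M,\qquad0\leq j\leq n,
\end{equation*}
and so $\norm{(\zeta_i-\zeta_i(y))b}_{y,\rho}\leq C\rho/r_i$. In each case, (b) gives the claim.
\end{proof}

Write $b_{k,l}=b_{x_l,\rho_{k,l}}$. Then
\begin{equation*}
\sum_{k<k_*}S\big((1-Z_k)u_k\big)\geq\sum_{k<k_*}\sum_la_{k,l}\big(1-Z_k(x_l)\big)S(b_{k,l})-\sum_i\sum_{k\geq k_i}\sum_la_{k,l}T_i(b_{k,l}).
\end{equation*}
As $0\leq Z_k\leq1$, (c) and Lemma \ref{lemma.approx} ii) show that the first sum is at least $-C\delta$. For fixed $i$, Claim \ref{claim.comm}, Lemma \ref{lemma.approx} and \eqref{eq.ki} give
\begin{align*}
\sum_{k\geq k_i}\sum_la_{k,l}T_i(b_{k,l})&\leq C\sum_{k\geq k_i}\Big(u_k(x_i)+\frac{(\theta/A)^k}{r_i}\sum_{l\,:\,\abs{x_l-x_i}\leq4r_i}m_l\Big)\\
&\leq Cr_i^s+Cr_i^\eps\sum_{l\,:\,\abs{x_l-x_i}\leq4r_i}m_l.
\end{align*}
We sum over $i$, exchange the sums over $i$ and $l$, and apply \eqref{eq.overlap} with $x=x_l$. The result is at most $C\delta$. Altogether, \eqref{eq.decomp} gives $S(1)\geq-C\delta$, and we let $\delta\to0$.
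\end{proof}

\section{Removal of the Singular Set}\label{sect.removal}

\begin{prop}\label{prop.removal}
Under the assumptions of Theorem \ref{thm.main}, $g$ is normal and the restriction of $\tau$ to $\Lambda\cap U$ is non-negative.
\end{prop}

\begin{proof}
By \eqref{eq.HQ}, $S_0:=\tau+\gamma_n^{-1}Q_g^-\,dV_g$ is a distribution on $M$, and it satisfies the estimate of Proposition \ref{prop.est} i). By \eqref{eq.Q}, it equals $\gamma_n^{-1}Q_g^+\,dV_g$ on $M\setminus\Lambda$.

We begin with an isolated point $p$ of $\Lambda$. Let $\psi_r(x)=\psi(\abs{x-p}/r)$, where $\psi$ is smooth and non-increasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. As $\norm{\psi_r}_{p,r}\leq C$, we have, for a small fixed $r_0$ and all $r<r_0$,
\begin{equation*}
\frac1{\gamma_n}\int(\psi_{r_0}-\psi_r)\,Q_g^+\,dV_g=S_0(\psi_{r_0})-S_0(\psi_r)\leq C.
\end{equation*}
Thus $Q_g^+$ is integrable near $p$, and near $p$ the distribution $T=S_0-\gamma_n^{-1}Q_g^+\,dV_g$ is supported in $\{p\}$. If $\varphi(p)=0$, then $\norm{\varphi\psi_r}_{p,r}\leq Cr$, so $T(\varphi)=T(\varphi\psi_r)\to0$. Therefore $T=a_p\delta_p$ for some $a_p\in\RR$.

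The set $\Lambda\setminus U$ is compact and consists of isolated points of $\Lambda$. So it is finite, and $K:=\Lambda\cap U$ is compact. Define
\begin{equation*}
S:=S_0+\sum_{p\in\Lambda\setminus U}\abs{a_p}\,\delta_p.
\end{equation*}
Then $S\geq0$ on $M\setminus K$, and $S-\tau$ is a finite non-negative measure which gives no mass to $K$. It therefore suffices to prove $S\geq0$ on $M$. For $n\geq6$, this follows from Propositions \ref{prop.est} and \ref{prop.pos}.

Let now $n=4$, so that $\HH^2(K)=0$. As in \cite{MQ}, we treat $\Lap^2$ as an iterated Laplacian. It is enough to show $S(\varphi)\geq0$ for smooth $\varphi>0$. Put $a=\frac12\min\varphi$. Cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in K$ and $\sum r_i^2\leq\delta$. Choose cut-off functions $\psi_i$ for $B_{r_i}(x_i)\subset B_{2r_i}(x_i)$, and solve
\begin{equation*}
(1-\Lap)G=L\sum_ir_i^{-2}\psi_i.
\end{equation*}
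The Green's function of $1-\Lap$ is bounded below by $c\,d(x,y)^{-2}$. Hence $G\geq0$, and $G\geq\varphi+a$ near $K$ for a suitable constant $L$ independent of $\delta$. Moreover $\int G\leq C\delta$, and by elliptic estimates $G\to0$ in $C^2$ near $M\setminus U$ as $\delta\to0$.

Let $\eta$ be smooth and convex, with $\eta(t)=0$ for $t\leq-a$ and $\eta(t)=t$ for $t\geq a$. Set $v=\varphi-\eta(\varphi-G)$. Then $0\leq v\leq\varphi$, $v=\varphi$ near $K$, and $v=G$ where $G\leq a$. In particular,
\begin{equation*}
S(\varphi)\geq S(v)\geq\tau(v).
\end{equation*}
We have $\eta'(\varphi-G)=1$ where $G\leq a$, and $\eta'(\varphi-G)=0$ where $G\geq\varphi+a$. Since $-\Lap G\geq-G$, it follows that
\begin{equation*}
-\Lap v=-(1-\eta')\Lap\varphi-\eta'\Lap G+\eta''\abs{\nabla(\varphi-G)}^2\geq-C\min\{G,1\}.
\end{equation*}
As $\int\Lap v=0$, this implies $\int\abs{\Lap v}\leq C\delta$, and hence $\int\abs{\nabla v}^2=-\int v\Lap v\leq C\delta$. Also $v\leq C\min\{G,1\}$, so $v\to0$ in $W^{1,2}$. In dimension four, $P-\Lap^2$ has order two. Thus \eqref{eq.L} and $\nabla w\in L^2$ give
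\begin{equation*}
2\gamma_4\tau(v)=\int_M\Lap w\,\Lap v+o(1)=\int_U\Lap w\,\Lap v+o(1)\qquad\text{as }\delta\to0.
\end{equation*}
On $U$, we can write $-\Lap w=h-C_1$ with $0\leq h\in L^1$ and $C_1\geq0$. The last integral is then at least $-C\int_Uh\min\{G,1\}-C_1\int\abs{\Lap v}$, which tends to zero by dominated convergence. Hence $S(\varphi)\geq0$.
\end{proof}

\section{Normal Metrics and Isoperimetric Ratios}\label{sect.normal}

We use a standard fact about pseudodifferential operators, see \cite[Chapter 7]{Ta}. The operator $P/(2\gamma_n)$ has a parametrix whose kernel $G(x,y)$ is smooth off the diagonal, satisfies $\abs{\nabla_x^jG}\leq Cd(x,y)^{-j}$ for $j=1,2$, and is such that $G(x,y)+\log d(x,y)$ extends continuously to $M\times M$. The normalisation comes from the identity $(-\Lap)^{n/2}\log\frac1{\abs x}=2\gamma_n\delta_0$ on $\RR^n$. No assumption on the kernel of $P$ is needed. For a normal metric, it follows that
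\begin{equation}\label{eq.rep}
w(x)=\int G(x,y)\,d\tau(y)+h_0(x)=\int\log\frac1{d(x,y)}\,d\tau(y)+h(x),
\end{equation}
with $h_0\in C^\infty(M)$ and $h\in C^0(M)$. This holds at every $x\notin\Lambda$, since all terms are continuous there.

\begin{prop}\label{prop.iff}
Let $\Lambda$ be finite. Then $g$ is normal if and only if \eqref{eq.HQ} and \eqref{eq.HR} hold.
\end{prop}

\begin{proof}
One direction is Proposition \ref{prop.removal} with $U=\emptyset$. Conversely, let $g$ be normal. Then $\int\abs{Q_g}\,dV_g\leq\gamma_n\abs\tau(M)<\infty$. From \eqref{eq.scal}, \eqref{eq.rep} and the Cauchy-Schwarz inequality, we get
\begin{equation*}
\abs{\R_g}e^{2w}(x)\leq C\big(1+\abs{\nabla w}^2+\abs{\Lap w}\big)(x)\leq C+C\int d(x,y)^{-2}\,d\abs\tau(y).
\end{equation*}
The integral of $d(\cdot,y)^{-2}$ over any ball of radius $r$ is at most $Cr^{n-2}$, so \eqref{eq.HR} follows.
\end{proof}

In the next two lemmas, $g$ is normal, $\HH^{n-1}(\Lambda)=0$, and $p$ is any point of $\Lambda$, isolated or not. We put $m:=\tau(\{p\})$ and
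\begin{equation*}
\ell(r):=h(p)-\int\log\max\{r,d(p,y)\}\,d\tau(y).
\end{equation*}
By Fubini's theorem, $\ell$ is locally Lipschitz and, for almost every $r$,
\begin{equation}\label{eq.ell}
r\ell'(r)=-\tau(B_r(p))=-m+o(1)\qquad\text{as }r\to0.
\end{equation}
The first lemma adapts an estimate of Finn and Chang-Qing-Yang, see also \cite[Section 4]{BN2}. We use Jensen's inequality in the manner of Brezis and Merle \cite{BM}.

\begin{lemma}\label{lemma.mean}
For every $k>0$, the mean value of $e^{kw}$ over $\dB_r(p)$ is $(1+o(1))\,e^{k\ell(r)}$ as $r\to0$.
\end{lemma}

\begin{proof}
For $x\in\dB_r(p)\setminus\Lambda$, \eqref{eq.rep} gives
\begin{equation*}
w(x)-\ell(r)=h(x)-h(p)+\int L(x,y)\,d\tau(y),\qquad L(x,y):=\log\frac{\max\{r,d(p,y)\}}{d(x,y)}.
\end{equation*}
We have $L(x,p)=0$, and $\abs{L(x,y)}\leq C\sqrt r$ if $d(p,y)\geq\sqrt r$. Therefore $w-\ell(r)=Y+o(1)$ uniformly, where $Y(x)$ is the integral over $B':=B_{\sqrt r}(p)\setminus\{p\}$. Put $\eps_r=\abs\tau(B')$, which tends to zero. We may assume $\eps_r>0$, since otherwise $Y=0$.

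We have $e^{\abs L}\leq2+\max\{r,d(p,y)\}/d(x,y)$. This is at most $4$ if $d(p,y)\geq2r$, and at most $2+2r/d(x,y)$ otherwise. As $n-1>1$, its mean over $x\in\dB_r(p)$ is bounded uniformly in $y$ and small $r$. Jensen's inequality gives $e^{\abs Y/\eps_r}\leq\eps_r^{-1}\int_{B'}e^{\abs L}\,d\abs\tau$, so the mean of $e^{\abs Y/\eps_r}$ is bounded as well. Once $k\eps_r\leq1$, convexity gives $\abs{e^{kY}-1}\leq k\eps_r\,e^{\abs Y/\eps_r}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma.iso}
If $p$ has a neighbourhood of finite $g$-volume, then $m\leq1$ and $\mu_p=-m$. If $p$ is an end, then $m\geq1$ and $\nu_p=m-1$.
\end{lemma}

\begin{proof}
Put $H(r)=r^ne^{n\ell(r)}$. By \eqref{eq.ell},
\begin{equation}\label{eq.H}
H'(r)=n\big(1-m+o(1)\big)\frac{H(r)}r.
\end{equation}
By Lemma \ref{lemma.mean},
\begin{equation}\label{eq.vols}
\frac{\vol_g(\dB_r(p))^{n/(n-1)}}{\sigma_n^{1/(n-1)}}=(1+o(1))\,\sigma_nH(r),\qquad\int_{\dB_r(p)}e^{nw}=(1+o(1))\,\sigma_n\frac{H(r)}r.
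\end{equation}
In particular, small annuli around $p$ have finite volume, and $p$ has a neighbourhood of finite volume exactly when $H(r)/r$ is integrable at $0$.

Suppose that $H(r)/r$ is integrable. Then so is $H'$. Thus $H$ has a limit at $0$, and this limit must vanish. Integrating \eqref{eq.H} gives $H(r)=n(1-m+o(1))\int_0^rH(t)\,dt/t$. By \eqref{eq.vols}, the isoperimetric ratio of $B_r(p)$ tends to $1-m$. Hence $m\leq1$ and $\mu_p=-m$.

Suppose that $H(r)/r$ is not integrable. Then \eqref{eq.H} gives $H(r)=n(m-1+o(1))\int_r^{r_0}H(t)\,dt/t$. By \eqref{eq.vols}, $\nu_p=m-1$, and so $m\geq1$.

It remains to consider an end of finite volume. Assume that $m<1$. Then $e^{\ell(r)}$ is integrable at $0$ by \eqref{eq.ell}. By Lemma \ref{lemma.mean} with $k=1$, $e^w$ is integrable along almost every short radial geodesic from $p$. Almost every such geodesic misses $\Lambda\setminus\{p\}$, because $\HH^{n-1}(\Lambda)=0$ and the radial projection is locally Lipschitz. We obtain a curve of finite $g$-length converging to $p$, a contradiction. Hence $m=1$. As $H(r)\to0$, \eqref{eq.vols} gives $\nu_p=0=m-1$.
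\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.finite} and \ref{thm.main}]
By Proposition \ref{prop.removal}, $\tau$ is a finite measure. On $M\setminus\Lambda$ it equals $\gamma_n^{-1}Q_g\,dV_g$, so $Q_g$ is integrable. By Lemma \ref{lemma.iso}, every end is an atom of mass $1+\nu_p\geq1$, so $\EE$ is finite. Every singular point has mass $-\mu_q$, so $\sum\abs{\mu_q}\leq\abs\tau(M)$. Since $\tau\geq0$ on $\Lambda\cap U$ and $\Lambda\setminus U$ is finite, we have $\mu_q\leq0$ for $q\in U$, and $\tau_c(\Lambda)\geq0$. Clearly $\tau_c(\Lambda)=0$ if $\Lambda$ is countable.

Finally, $P$ is self-adjoint and $P1=0$. Testing \eqref{eq.tau} with the constant $1$ therefore gives
\begin{equation*}
\frac1{\gamma_n}\int_MQ_{g_0}\,dV_{g_0}=\tau(M)=\frac1{\gamma_n}\int_{M\setminus\Lambda}Q_g\,dV_g+\sum_{p\in\EE}(1+\nu_p)-\sum_{q\in\Lambda\setminus\EE}\mu_q+\tau_c(\Lambda).
\end{equation*}
We insert this into \eqref{eq.CGB}, and use $\WW_g\,dV_g=\WW_{g_0}\,dV_{g_0}$ and $\chi(M\setminus\EE)=\chi(M)-\#\EE$. The result is \eqref{eq.main}.
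\end{proof}

\begin{rem}
The term $\tau_c(\Lambda)$ does occur. Every uncountable compact set in $\RR^n$ carries a non-atomic probability measure $\omega$. Off this set, $w(x)=-\int\log\abs{x-y}\,d\omega(y)$ satisfies $(-\Lap)^{n/2}w=0$ and $-\Lap w\geq(n-2)\abs{\nabla w}^2$. Thus $e^{2w}\abs{dx}^2$ has $Q_g=0$, $\R_g\geq0$ and $\tau_c=\omega$.
\end{rem}

\section{Larger Singular Sets}\label{sect.ex}

In this section we prove Theorem \ref{thm.ex}. We work on Euclidean $\RR^n$ with $n\geq6$, and add the point at infinity to the singular set.

\begin{proof}[Proof of Theorem \ref{thm.ex} i)]
We may assume $1<s\leq2$. The building block is a unit mass surrounded by many small negative masses. For small $h>0$, let $\Omega=h\mathbb Z^n\cap\{1\leq\abs\omega\leq2\}$ and $J=\#\Omega$, so that $J$ is comparable to $h^{-n}$. Put
\begin{equation*}
W_0(x):=\frac1J\sum_{\omega\in\Omega}\log\frac{\abs{x-\omega}}{\abs x},\qquad V:=\frac{-\Lap W_0}{n-2}=\frac1{\abs x^2}-\frac1J\sum_{\omega\in\Omega}\frac1{\abs{x-\omega}^2},
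\end{equation*}
and $\Phi(x):=\abs x^{-2}(1+\abs x^2)^{-1}$.

\setcounter{claim}{0}
\begin{claim}\label{claim.V}
There is $c=c(n)>0$ such that, for all small $h$ and with $\lambda:=10/(cJ)$,
\begin{equation*}
V(x)\geq2c\,\Phi(x)-c\sum_{\omega\in\Omega}\lambda^{-2}\Phi\big((x-\omega)/\lambda\big).
\end{equation*}
\end{claim}

\begin{proof}
We have $\Lap\abs x^{-2}=-2(n-4)\abs x^{-4}<0$. The set $\Omega$ is invariant under permutations and sign changes of the coordinates. Taylor's formula therefore gives $V\geq\frac{n-4}n\abs x^{-4}-C(n)\abs x^{-5}$ for $\abs x\geq4$.

As $h\to0$, the Riemann sums $J^{-1}\sum_{\abs{x-\omega}\geq h/2}\abs{x-\omega}^{-2}$ converge to the mean $Y(x)$ of $\abs{x-y}^{-2}$ over $1\leq\abs y\leq2$. The convergence is locally uniform, because the terms with $\abs{x-\omega}\leq t$ contribute at most $Ct^{n-2}$. The function $Y$ is continuous, and $\abs x^2Y(x)<1$ by strict superharmonicity. Combining the two observations, we find $c=c(n)>0$ such that, for all small $h$,
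\begin{equation*}
V(x)\geq3c\,\Phi(x)-\frac1J\sum_{\omega\,:\,\abs{x-\omega}<h/2}\abs{x-\omega}^{-2}.
\end{equation*}
The last sum has at most one term. If there is one, put $t=\abs{x-\omega}$ and note that $\Phi(x)\geq\frac1{90}$. If $t^2\geq90/(cJ)$, then $1/(Jt^2)\leq c\,\Phi(x)$. Otherwise, provided $J\geq10/c$, we have $\lambda^2+t^2\leq100/(cJ)=cJ\lambda^2$, and hence
\begin{equation*}
\frac1{Jt^2}\leq\frac{c\lambda^2}{t^2(\lambda^2+t^2)}=c\lambda^{-2}\Phi\big((x-\omega)/\lambda\big).\qedhere
\end{equation*}
\end{proof}

Fix $h$ so small that, in addition, $\lambda\leq h/10$ and $J\lambda^s<1$. Then $J\lambda^2<1$ as well. From now on, constants may depend on $h$. For each finite word $\alpha=(\omega_1,\ldots,\omega_k)$ in $\Omega$, including the empty word, put $x_\alpha=\sum_j\lambda^{j-1}\omega_j$ and $r_\alpha=\lambda^k$. If $\beta$ extends $\alpha$, then $\abs{x_\beta-x_\alpha}\leq3r_\alpha$. By considering the longest common initial segment of two words, we obtain
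\begin{equation}\label{eq.sep}
\abs{x_\alpha-x_\beta}\geq\tfrac h3\max\{r_\alpha,r_\beta\}\qquad\text{for }\alpha\neq\beta.
\end{equation}
Let $\Lambda_0$ be the closure of $\{x_\alpha\}$. By \eqref{eq.sep}, each $x_\alpha$ is isolated in $\Lambda_0$. For every $k$, all but finitely many points of $\Lambda_0$ lie in $J^k$ closed balls of radius $3\lambda^k$. Hence $\HH^s(\Lambda_0)=0$. Define
\begin{equation*}
W(x):=\sum_\alpha W_0\big((x-x_\alpha)/r_\alpha\big).
\end{equation*}
We have $\nabla^jW_0=O(\abs x^{-2-j})$ at infinity and $\sum r_\alpha^2<\infty$. So the series converges smoothly on $\RR^n\setminus\Lambda_0$, and $(-\Lap)^{n/2}W=0$ there.

\begin{claim}\label{claim.grad}
On $\RR^n\setminus\Lambda_0$, we have $-\Lap W>0$ and $\abs{\nabla W}^2\leq C(-\Lap W)$.
\end{claim}

\begin{proof}
Fix $x$, and put $d_\alpha=\abs{x-x_\alpha}$ and $p_\alpha=r_\alpha^2/(r_\alpha^2+d_\alpha^2)$. Rescaling Claim \ref{claim.V} and summing over $\alpha$ gives
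\begin{equation}\label{eq.LapW}
-\Lap W(x)\geq(n-2)\,c\sum_\alpha p_\alpha d_\alpha^{-2}.
\end{equation}
With $\Psi(z)=\abs z\Phi(z)$, we have $\abs{\nabla W_0(z)}\leq C\Psi(z)+C\sum_\omega\lambda^{-1}\Psi((z-\omega)/\lambda)$. Therefore $\abs{\nabla W(x)}\leq C\sum_\alpha p_\alpha d_\alpha^{-1}$.

For $j\in\mathbb Z$ and $t=2^j$, let $\Sigma_j$ be the sum of the $p_\alpha$ with $t\leq d_\alpha<2t$. We show that $\Sigma_j\leq C$. Consider the empty word together with all words $\gamma$ such that $r_\gamma\geq\lambda t$ and $d_\gamma<5t$. By \eqref{eq.sep}, their number is bounded, and each contributes at most $1$. Any other word $\alpha$ with $d_\alpha<2t$ extends one of these words $\gamma$ with $r_\gamma<t$, namely its shortest initial segment with $r_\gamma<t$. The extensions of such a $\gamma$ contribute at most $\sum r_\alpha^2/t^2\leq\sum_k(J\lambda^2)^k$. Hence $\Sigma_j\leq C$, and
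\begin{equation*}
\Big(\sum_j2^{-j}\Sigma_j\Big)^2\leq2\sum_j2^{-j}\Sigma_j\sum_{l\geq j}2^{-l}\Sigma_l\leq C\sum_j4^{-j}\Sigma_j.
\end{equation*}
In view of \eqref{eq.LapW}, this proves the claim.
\end{proof}

By Claim \ref{claim.grad} and \eqref{eq.scal}, the metric $g=e^{2\eps W}\abs{dx}^2$ has $\R_g>0$ for small $\eps\in(0,1)$. It also has $Q_g\equiv0$. For every non-empty word $\alpha$, the function $W+(1-\frac1J)\log\abs{x-x_\alpha}$ is smooth near $x_\alpha$. Hence each of these infinitely many points is a singular point with $\mu_{x_\alpha}=-\eps(1-\frac1J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex} ii)]
On $\RR^2\times(\RR^{n-2}\setminus\{0\})$, with coordinates $(z,y)$, take $g=\abs y^{-2}(\abs{dz}^2+\abs{dy}^2)$. This is the product $\mathbb H^3\times\Sph^{n-3}$. It is complete, and $\R_g=(n-3)(n-4)-6\geq0$. Finally, $\log\abs y$ is annihilated by $\Lap_y^{(n-2)/2}$ for $y\neq0$, so $Q_g\equiv0$.
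\end{proof}

\end{document}
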